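\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Msg}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vl}{\underline{v}}
\newcommand{\vh}{\overline{v}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Existence of Coalition-Proof Disclosure Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which evidence guarantees that a disclosure game has a coalition-proof equilibrium, in the sense of Gieczewski and Titova (2026), whatever the sender's payoff. They prove existence when evidence is closed under unions, provided that the payoff is quasiconcave or cheap talk is available. We show that neither proviso is needed and that closure under unions of overlapping messages is enough. When cheap talk is available, we give an exact answer: an equilibrium exists for every payoff if and only if every pair of messages satisfies a condition that we call pool-or-avoid. Without cheap talk, this condition is necessary but not sufficient, and deciding whether existence is guaranteed is NP-hard. For the reflexive and transitive evidence of Hart, Kremer, and Perry, however, existence is guaranteed exactly when each type's messages form a chain. Finally, among single-valued payoffs, betweenness is necessary for existence under all information and evidence.
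\end{abstract}

\section{Introduction}

A sender with verifiable information can say only what his evidence allows. When he can prove any true statement and the receiver's responses are ordered, information unravels \citep{grossman,milgrom}. With coarser evidence or more general payoffs, there are usually many equilibria. \citet{GT}, henceforth GT, select the perfect Bayesian equilibria (PBE) that no group of sender types can upset by a credible joint deviation. They show that these \emph{coalition-proof} PBE are the outputs of a greedy algorithm, and that some games have none.

Their existence theorems give four sufficient conditions. Two of them rest on \emph{message completeness}, which says that the sets of types certified by messages are closed under unions. Completeness is paired with quasiconcavity of the payoff in their Theorem~1 and with cheap talk in their Theorem~3. The other two conditions are betweenness and payoff degradation. They also prove existence with two types. These results leave open whether completeness suffices by itself and, more broadly, which evidence guarantees existence for every payoff.

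Our first result is that completeness does suffice by itself, and that only unions of \emph{overlapping} messages are needed (Theorem~\ref{thm:oc}). This contains the existence statements of GT's Theorems~1, 3, and~5.

Our main result identifies all evidence that guarantees existence when cheap talk is available (Theorem~\ref{thm:pa}). Suppose that one message certifies a set $A$ containing type $\theta$ and another certifies a set $B$ containing type $\beta$. The \emph{pool-or-avoid} condition asks that $\theta$ can certify a subset of $A\cup B$ that either includes $\beta$ or excludes all of $B$. If this always holds, a coalition-proof PBE exists for every prior and payoff. If it fails even once, then for every prior there is a concave, piecewise linear payoff for which none exists.

The necessity half does not use cheap talk, so one might hope that the same characterization holds in all games. It does not. Without cheap talk, deciding whether the evidence guarantees existence is NP-hard, even when pool-or-avoid is known to hold (Theorem~\ref{thm:np}). Unless $\mathrm{P}=\mathrm{NP}$, no condition that can be checked in polynomial time is exact in that generality. We do obtain an exact condition without cheap talk for the evidence structures of \citet{HKP} (Corollary~\ref{cor:chain}). We close with a converse to GT's betweenness theorem (Proposition~\ref{prop:btw}).

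\subsection*{Two Motivating Examples}

\begin{example}[Restoring existence]\label{ex:three}
There are three types and two messages, which certify $\{1,2\}$ and $\{1,3\}$.
\end{example}

This is the evidence in GT's non-existence example. There, types $1$ and $2$ form the best coalition, but once they leave, type $3$ earns even more. Type $1$ could join type $3$, but type $2$ cannot follow. Adding a message that everyone can send restores existence for every payoff, by Theorem~\ref{thm:oc}. With cheap talk, so does adding a message that certifies $\{2,3\}$, by Theorem~\ref{thm:pa}, although no union of two different certified sets can then be certified.

\begin{example}[Two documents]\label{ex:docs}
The sender's type is the subset of two documents that he holds. He can show any subset of what he holds.
\end{example}

The two types who hold one document can pool with each other only by showing nothing, and that message is also open to the type who holds nothing. Neither can exclude the type who holds both. Pool-or-avoid fails, so existence fails for some concave payoff, with or without cheap talk. If the second document is instead an annex that cannot be held or shown without the first, existence holds for every payoff.

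\subsection*{Related Literature}

The model, the solution concept, and the greedy characterization are GT's. We also borrow three devices from their proofs. The partial move of a coalition into a new message, which drives Theorem~\ref{thm:oc}, extends their argument for two types. The auxiliary game in our Lemma~\ref{lem:secure} follows the proof of their Lemma~3. Our counterexamples generalize their Example~3.

Coalition proofness descends from the neologism proofness of \citet{farrell}. \citet{BC} bring that idea to disclosure games and introduce the completeness condition. Their existence result concerns a different, pure-strategy solution concept and restricts the payoff. Betweenness comes from \citet{HKP}.

Our sufficiency proof for Theorem~\ref{thm:pa} builds on \citet{LR}. In pure cheap talk, they show that the sender's best equilibrium payoff is the highest payoff he can \emph{secure}, meaning that some splitting of the prior gives at least that much at every posterior. Evidence restricts which posteriors can be induced, and the equality can then fail. We show that pool-or-avoid restores it. \citet{wu} also combines cheap talk with evidence, but characterizes all PBE rather than a refinement. Families of sets closed under overlapping unions are known in cooperative game theory as union stable systems \citep{algaba}. \citet{BTXZ} prove hardness results for a given cheap-talk game, whereas ours concerns a property of the evidence alone.

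Section~\ref{sec:model} gives the model, and Section~\ref{sec:coal} recalls coalitions and the results of GT that we use. Section~\ref{sec:exist} states our results, and Section~\ref{sec:concl} concludes. The appendix contains the proofs.

\section{Model}\label{sec:model}

A \emph{disclosure game} is a tuple $G=(\Theta,\Msg,M,\mu^0,V)$. The type space $\Theta$ and the message space $\Msg$ are finite, $n:=|\Theta|$, and the prior $\mu^0\in\Delta\Theta$ has full support. Type $\theta$ chooses a message from a non-empty set $M(\theta)\subseteq\Msg$, and each message is available to some type. When the receiver holds belief $\mu$, the sender's payoff lies in $V(\mu)=[\vl(\mu),\vh(\mu)]$. The correspondence $V$ is upper hemicontinuous with non-empty compact interval values, so $\vl$ is lower semicontinuous and $\vh$ is upper semicontinuous. We write $V=\{v\}$ when it is single-valued.

\paragraph{Strategies and equilibrium.} A strategy $\sigma$ assigns to each type $\theta$ a distribution over $M(\theta)$. Let $\F(m)$ be the set of posteriors after $m$ that arise under some strategy using $m$. A PBE consists of a strategy and, for each message $m$, a belief in $\F(m)$ and a payoff from $V$ at that belief. Beliefs obey Bayes' rule on path, and each type sends only his best available messages. The \emph{skeptical payoff} of $\theta$ is
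\[
\underline u(\theta):=\max_{m\in M(\theta)}\ \min_{\mu\in\F(m)}\vl(\mu).
\]

\paragraph{Restricted games.} The \emph{preimage} of $m$ is $P(m):=\{\theta: m\in M(\theta)\}$, the set that $m$ certifies. For non-empty $R\subseteq\Theta$, the game $G|_R$ keeps the types in $R$, their messages, and the conditional prior $\mu^0_R$. A \emph{trace} on $R$ is a non-empty set of the form $P(m)\cap R$.

\paragraph{Useful notation.} A \emph{pool} is a nonzero vector $x\in\mathbb R_+^\Theta$ of masses of types. We write $x(S):=\sum_{\theta\in S}x(\theta)$ and evaluate $V$, $\vl$, and $\vh$ at $x$ by evaluating them at the belief $x/x(\Theta)$. The vector $\pi_S$ equals $\mu^0$ on $S$ and zero elsewhere, and $\pi_\theta:=\pi_{\{\theta\}}$.

\section{Coalitions and Coalition-Proof PBE}\label{sec:coal}

We state GT's definition of a coalition in terms of the pools $x_m(\theta)=\mu^0(\theta)\sigma(m\,|\,\theta)$.

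\begin{definition}
A \emph{coalition} of $G|_R$ with non-empty type set $C\subseteq R$ and payoff $w$ is a set $X$ of messages and a pool $x_m$ for each $m\in X$ such that
\[
\sum_{m\in X}x_m=\pi_C,\qquad\text{and for all }m\in X,\quad \supp x_m\subseteq P(m)\cap R\subseteq C\ \text{ and }\ w\in V(x_m).
\]
The set of payoffs of coalitions of $G|_R$ is $\W_R$.
\end{definition}

The types in a trace $A$ on $R$ can all send one message, so $V(\pi_A)\subseteq\W_R$.

A \emph{partition} starts from $R_1:=\Theta$. At step $t$, it selects a coalition of $G|_{R_t}$ with type set $C_t$ and payoff $w_t$, and it sets $R_{t+1}:=R_t\sm C_t$, until no type remains. It is a \emph{PBE partition} if its payoffs are non-increasing and $w_t\ge\underline u(\theta)$ for all $t$ and $\theta\in C_t$. These partitions generate exactly the PBE strategies (GT, Proposition~1).

\begin{definition}
A PBE partition is \emph{coalition-proof} if there is no $w$ for which $R:=\bigcup_{t:\,w_t<w}C_t$ is non-empty and $w\in\W_R$. A partition is \emph{greedy} if, with $w_0:=\infty$,
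\[
w_t=\max\Bigl(\W_{R_t}\cap\bigl[\max_{\theta\in R_t}\underline u(\theta),\,w_{t-1}\bigr]\Bigr)\quad\text{for every }t.
\]
\end{definition}

We use three results of GT, which hold in every disclosure game.
\begin{enumerate}
\item[(F1)] Each $\W_R$ is non-empty and compact (their Lemma~B.1).
\item[(F2)] A PBE partition exists (their Lemma~J.4 and Proposition~1).
\item[(F3)] The coalition-proof PBE partitions are exactly the greedy partitions (their Proposition~2).
\end{enumerate}

\section{Existence of Coalition-Proof PBE}\label{sec:exist}

A message mapping \emph{guarantees existence} if a coalition-proof PBE exists for every full-support prior and every payoff correspondence allowed in Section~\ref{sec:model}.

\subsection{Message Completeness}\label{sec:oc}

The message mapping is \emph{complete} (M-C) if the union of any two preimages is a preimage. We need less.

\begin{definition}
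The message mapping is \emph{overlap-complete} (M-OC) if $A\cup B$ is a preimage whenever $A$ and $B$ are preimages with $A\cap B\neq\varnothing$.
\end{definition}

\begin{theorem}\label{thm:oc}
Every overlap-complete message mapping guarantees existence. In particular, every complete message mapping does.
\end{theorem}

M-OC holds when any two preimages are nested or disjoint, and hence whenever $n=2$. It also holds when types are ordered and the preimages are all intervals with at least a given number of types. The theorem concerns existence only. We make no claim that GT's further conclusions, on uniqueness and on termination of every greedy run, extend.

For the proof, suppose that removing a coalition with type set $B$ and payoff $w$ leaves a trace $D$ whose pool must earn more than $w$. Overlap completeness supplies a message for $B\cup D$. Let $D$ send it, and move the same fraction of every type in $B$ to it. This leaves the posteriors at the coalition's old messages unchanged, however many there are and whatever the shape of $V$. At some fraction the new message pays $w$, which gives a larger coalition. A suitably maximal coalition therefore leaves no such $D$ behind.

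\subsection{Cheap Talk and the Pool-or-Avoid Condition}\label{sec:pa}

Following GT, the message mapping has \emph{cheap-talk copies} (M-CT) if each preimage belongs to at least $n$ messages.

\begin{definition}
The message mapping satisfies \emph{pool-or-avoid} (M-PA) if, for all preimages $A,B$ and all types $\theta\in A$ and $\beta\in B$, there is a preimage $E$ with $\theta\in E\subseteq A\cup B$ such that
\[
\beta\in E\qquad\text{or}\qquad E\cap B=\varnothing.
\]
\end{definition}

The condition can be checked in polynomial time and is unaffected by copying messages. M-OC implies it: take $E=A\cup B$ if the sets meet and $E=A$ otherwise. It also holds when every type can reveal himself, and when the preimages are all sets of exactly $r$ types. The latter mapping violates M-OC for $1<r<n$.

\begin{theorem}\label{thm:pa}
Fix a message mapping with cheap-talk copies and any full-support prior. The following are equivalent:
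\begin{enumerate}
\item[(i)] the message mapping satisfies pool-or-avoid;
\item[(ii)] a coalition-proof PBE exists for every payoff correspondence;
\item[(iii)] a coalition-proof PBE exists for every single-valued, concave, piecewise linear payoff.
\end{enumerate}
The implication from \textup{(iii)} to \textup{(i)} also holds without cheap-talk copies.
\end{theorem}

Sufficiency rests on a relaxation of coalitions in which pools need not earn the same payoff.

\begin{definition}
A non-empty set $C\subseteq R$ \emph{secures} $w$ in $R$ if $\pi_C$ is a finite sum of pools $x$, each of which satisfies $\vh(x)\ge w$ and is supported in some trace on $R$ that is contained in $C$. Let $s(R)$ be the supremum of the payoffs secured in $R$.
\end{definition}

\begin{lemma}\label{lem:secure}
The supremum $s(R)$ is attained. Under M-CT and M-PA, every set that secures $s(R)$ in $R$ is the type set of a coalition of $G|_R$ with payoff $s(R)$. In particular, $\max\W_R=s(R)$.
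\end{lemma}

Unlike coalitions, securing sets can always be merged: if $C$ secures $w$ in $R$ and $C'$ secures $w$ in $R\sm C$, then $C\cup C'$ secures $w$ in $R$. So removing a maximal set that secures $s(R)$ strictly lowers $s$. Repeating this step constructs a coalition-proof PBE.

We prove the lemma by separation. If no such coalition exists, a linear functional singles out some types that earn too much alone and some that earn too little, and no message within $C$ is open to both kinds. Pool-or-avoid then confines the two kinds to disjoint parts of $C$. The functional is non-positive on each part, which contradicts separation.

\subsubsection{Evidence Structure}

The message mapping has \emph{evidence structure} \citep{HKP} if $\Msg=\Theta$ and the relation $m\preceq\theta$, defined by $m\in M(\theta)$, is reflexive and transitive. In this class, the sufficient condition of Theorem~\ref{thm:oc} and the necessary condition of Theorem~\ref{thm:pa} coincide.

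\begin{corollary}\label{cor:chain}
A message mapping with evidence structure guarantees existence if and only if every $M(\theta)$ is a chain, that is, any two of its elements are comparable under $\preceq$.
\end{corollary}

\subsection{Games without Cheap Talk}\label{sec:np}

Each message carries one posterior. When copies are scarce, existence can depend on whether a set of types can be divided into few enough suitable pools, which is a covering problem.

\begin{theorem}\label{thm:np}
Some message mappings satisfy pool-or-avoid but do not guarantee existence. Moreover, given the sets $M(\theta)$, it is NP-hard to decide whether the message mapping guarantees existence, even among mappings that satisfy pool-or-avoid.
\end{theorem}

\subsection{Betweenness}\label{sec:btw}

We now fix the payoff and vary the sender's information and evidence. Let $\Omega$ be a finite set of states and let $v:\Delta\Omega\to\mathbb R$ be continuous. A disclosure game is \emph{based on} $v$ if each type $\theta$ has a belief $q_\theta\in\Delta\Omega$ and $V(\mu)=\{v(\sum_\theta\mu(\theta)q_\theta)\}$. The function $v$ satisfies \emph{betweenness} if it is quasiconcave and quasiconvex.

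\begin{proposition}\label{prop:btw}
Every game based on $v$ has a coalition-proof PBE if and only if $v$ satisfies betweenness. If it does not, there is a counterexample with the message mapping of Example~\ref{ex:three}.
\end{proposition}

Sufficiency is GT's Theorem~2, and our contribution is necessity.

\section{Conclusion}\label{sec:concl}

With cheap talk, pool-or-avoid describes exactly the evidence that guarantees a coalition-proof PBE. Without cheap talk, overlap completeness is sufficient and pool-or-avoid is necessary. The two agree under evidence structure. We have not characterized the mappings that lie between them, and Theorem~\ref{thm:np} limits how simple such a characterization can be. We also leave open the analogue of Proposition~\ref{prop:btw} for set-valued payoffs, where any answer must cover both betweenness and GT's free disposal.

\appendix
\numberwithin{lemma}{section}
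\numberwithin{equation}{section}
\section*{Appendix}

\section{Preliminary Lemmas}

\begin{lemma}\label{lem:ivt}
Let $\Gamma$ be a convex set of pools with $w\notin V(x)$ for all $x\in\Gamma$. Then $\vl>w$ throughout $\Gamma$ or $\vh<w$ throughout $\Gamma$. Consequently, if $\vl(x)\le w<\vl(y)$, then $w\in V(x+\gamma y)$ for some $\gamma\ge0$.
\end{lemma}

\begin{proof}
The sets $\{\vl>w\}$ and $\{\vh<w\}$ are disjoint and relatively open, and they cover the connected set $\Gamma$. For the second claim, the segment from $x$ to $y$ lies in neither set. So it contains a pool at which $V$ contains $w$, and that pool is not $y$.
\end{proof}

Call a type \emph{forced} to send $m$ if $m$ is his only message. The first claim below is GT's Lemma~C.1(ii).

\begin{lemma}\label{lem:feasible}
Let $R$ be the set that remains after some steps of the construction of a partition. If $P(m)$ meets $R$, then $\mu^0_{P(m)\cap R}\in\F(m)$. If no type is forced to send $m$, then $\mu^0_S\in\F(m)$ for every non-empty $S\subseteq P(m)$.
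\end{lemma}

\begin{proof}
If a non-empty $S\subseteq P(m)$ contains all types forced to send $m$, there is a strategy under which the types in $S$ send $m$ surely and no others send it. So $\mu^0_S\in\F(m)$. If a type forced to send $m$ has been removed, his coalition used $m$ and therefore removed all remaining types in $P(m)$. Hence $P(m)\cap R$, when non-empty, contains all forced types.
\end{proof}

A \emph{base} is a family $\A$ of preimages such that every preimage is a union of members of $\A$. Given a base, call $R\subseteq\Theta$ \emph{$w$-safe} if $\vl(\pi_{A\cap R})\le w$ for every $A\in\A$ that meets $R$.

\begin{lemma}\label{lem:safe}
Fix a base. Suppose that, whenever $R$ is non-empty and $w$-safe and $w\in\W_R$, some coalition of $G|_R$ with payoff $w$ has a type set $C$ such that $R\sm C$ is $w$-safe. Then $G$ has a coalition-proof PBE.
\end{lemma}

\begin{proof}
The set $R_1=\Theta$ is $w_0$-safe for $w_0=\infty$. Suppose that $R_t$ is non-empty and $w_{t-1}$-safe. For each $A\in\A$ that meets $R_t$, the number $\vl(\pi_{A\cap R_t})$ lies in $\W_{R_t}\cap(-\infty,w_{t-1}]$. By (F1), this set has a maximum $w_t$, and $R_t$ is $w_t$-safe. Use the hypothesis to remove a coalition with payoff $w_t$ so that $R_{t+1}$ is $w_t$-safe. Continuing in this way gives a partition.

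By (F3), it remains to check that $w_t\ge\underline u(\theta)$ for $\theta\in R_t$. Let $m\in M(\theta)$. If some type is forced to send $m$, then $P(m)$ is the only preimage containing that type, so $P(m)\in\A$; put $A:=P(m)$. Otherwise take any $A\in\A$ with $\theta\in A\subseteq P(m)$. In both cases $\mu^0_{A\cap R_t}\in\F(m)$ by Lemma~\ref{lem:feasible}, so $\min_{\F(m)}\vl\le w_t$.
\end{proof}

\section{Proofs for Section~\ref{sec:oc}}

\begin{proof}[Proof of Theorem~\ref{thm:oc}]
We apply Lemma~\ref{lem:safe} with the base of all preimages. Let $R$ be $w$-safe with $w\in\W_R$. By M-OC, the union of two intersecting traces on $R$ is a trace on $R$.

First, some coalition with payoff $w$ has a trace as its type set. Take any coalition with payoff $w$, and join two of its messages if their traces intersect. Let $X'$ be a connected component of this graph. The types in the union of the traces of $X'$ send only messages in $X'$, so the pools of $X'$ form a coalition with that union as its type set. The union is a trace, as we see by adding the messages of $X'$ one at a time in a connected order.

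Among coalitions with payoff $w$ whose type set is a trace, choose one, $(x_m)_{m\in X}$, whose type set $B$ is maximal under inclusion. Suppose that $R\sm B$ is not $w$-safe. Then there is a trace $A$ on $R$ such that $D:=A\sm B$ is non-empty and $\vl(\pi_D)>w$. Since $R$ is $w$-safe, $D\ne A$, so $A$ meets $B$. Hence $B\cup D=A\cup B$ is the trace of some message $m^*$, and $\vl(\pi_{B\cup D})\le w$. Also $m^*\notin X$, because its trace is not contained in $B$.

By Lemma~\ref{lem:ivt}, $w\in V(\pi_B+(1+\gamma)\pi_D)$ for some $\gamma\ge0$. Put $\alpha:=1/(1+\gamma)$. Assign the pool $\alpha\pi_B+\pi_D$ to $m^*$ and, if $\alpha<1$, the pool $(1-\alpha)x_m$ to each $m\in X$. These pools sum to $\pi_{B\cup D}$, each admits payoff $w$, and the traces of their messages lie in $B\cup D$. They form a coalition with payoff $w$ whose type set is a trace strictly containing $B$, a contradiction.
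\end{proof}

\section{Proofs for Section~\ref{sec:pa}}

\begin{proof}[Proof of Lemma~\ref{lem:secure}]
All traces in this proof are on $R$. For non-empty $C\subseteq R$, let $\Gamma_C$ be the compact set of beliefs supported in some trace contained in $C$. By Carath\'eodory's theorem, $C$ secures $w$ if and only if $\mu^0_C$ is a convex combination of $n$ beliefs $\mu_i\in\Gamma_C$ with $\min_i\vh(\mu_i)\ge w$. The representations of $\mu^0_C$ by $n$ beliefs in $\Gamma_C$ form a compact set, which is non-empty when $C$ is a trace. The function $\min_i\vh(\mu_i)$ is upper semicontinuous on this set. Since there are finitely many sets $C$, the supremum $s(R)$ is attained. The type set of a coalition secures its payoff, so
\begin{equation}\label{eq:bound}
\max\W_R\le s(R).
\end{equation}

Now assume M-CT and M-PA. Intersecting with $R$ shows that M-PA also holds with traces in place of preimages. Let $C$ secure $w:=s(R)$, and define the compact convex set
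\[
\Lambda:=\operatorname{conv}\{\mu\in\Gamma_C: w\in V(\mu)\}.
\]
If $\mu^0_C\in\Lambda$, then $\pi_C$ is a sum of at most $n$ pools, each admitting payoff $w$ and supported in a trace contained in $C$. By M-CT, we can assign them to distinct messages with those traces. This is the required coalition.

Suppose instead that $\mu^0_C\notin\Lambda$. Every affine function on the simplex extends to a linear function, so separation gives a linear $\ell:\mathbb R^\Theta\to\mathbb R$ with
\[
\ell(\pi_C)>0\qquad\text{and}\qquad \ell\le0\text{ on }\Lambda.
\]
(If $\Lambda$ is empty, take $\ell(x)=x(\Theta)$.) We show in four steps that $\ell(\pi_C)\le0$.

\emph{Step 1: high and low types.} Let $A\subseteq C$ be a trace. The pools supported in $A$ with $\ell>0$ form a convex set, and none of them admits payoff $w$. By Lemma~\ref{lem:ivt}, either all of them have $\vl>w$ or all of them have $\vh<w$.

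Call $\theta\in C$ \emph{high} if $\ell(\pi_\theta)>0$ and $\vl(\pi_\theta)>w$, and \emph{low} if $\ell(\pi_\theta)>0$ and $\vh(\pi_\theta)<w$. Since $C$ is a union of traces, every $\theta\in C$ with $\ell(\pi_\theta)>0$ is high or low. For every trace $A\subseteq C$ and pool $x$ supported in $A$, we obtain:
\begin{enumerate}
\item[(a)] $A$ does not contain both a high type and a low type;
\item[(b)] if $A$ contains a high type and $\vl(x)\le w$, then $\ell(x)\le0$;
\item[(c)] if $A$ contains a low type and $\vh(x)\ge w$, then $\ell(x)\le0$.
\end{enumerate}

\emph{Step 2: separating them.} For each high type $\theta$, choose a trace $A_\theta$ that is minimal under inclusion subject to $\theta\in A_\theta\subseteq C$. Let $D$ be the union of these traces. We claim that $D$ is disjoint from every trace $B\subseteq C$ that contains a low type $\beta$. Indeed, M-PA gives a trace $E$ with $\theta\in E\subseteq A_\theta\cup B\subseteq C$ such that $\beta\in E$ or $E\cap B=\varnothing$. The first case contradicts (a). So $E\subseteq A_\theta\sm B$, and minimality gives $E=A_\theta$.

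\emph{Step 3: $\ell(\pi_D)\le0$.} We may assume that $D\neq\varnothing$. Consider the disclosure game obtained from $G|_D$ by keeping only one message for each of the traces $A_\theta$. It has a PBE partition by (F2). No type in $R\sm D$ can send a retained message, so the first coalition of this partition is also a coalition of $G|_R$. By \eqref{eq:bound}, its payoff is at most $w$, and hence so are all payoffs of the partition. The pools of all its coalitions sum to $\pi_D$. Each is supported in some $A_\theta$ and has $\vl\le w$, so the claim follows from (b).

\emph{Step 4: the remaining mass.} Since $C$ secures $w$, we can write $\pi_C=\sum_i x^i$, where $\vh(x^i)\ge w$ and $x^i$ is supported in a trace $B^i\subseteq C$. Let $y$ be the sum of those $x^i$ for which $B^i$ contains a low type. By (c), $\ell(y)\le0$. By Step~2, $y$ vanishes on $D$, so $\pi_C-\pi_D-y\ge0$. The vector $\pi_D$ contains the whole mass of every high type, and $y$ contains the whole mass of every low type. Thus $\pi_C-\pi_D-y$ is supported on types with $\ell(\pi_\theta)\le0$. It follows that
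\[
\ell(\pi_C)=\ell(\pi_D)+\ell(y)+\ell(\pi_C-\pi_D-y)\le0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pa}]
\emph{(i) implies (ii).} Given a non-empty $R_t$, put $w_t:=s(R_t)$ and choose $C_t$ maximal under inclusion among the sets that secure $w_t$ in $R_t$. By Lemma~\ref{lem:secure}, $C_t$ is the type set of a coalition with payoff $w_t=\max\W_{R_t}$. This defines a partition.

If a set $C'$ secured $w_t$ in $R_{t+1}$, then $C_t\cup C'$ would secure $w_t$ in $R_t$, because $P(m)\cap R_{t+1}\subseteq C'$ implies $P(m)\cap R_t\subseteq C_t\cup C'$. That contradicts maximality, so $w_{t+1}<w_t$. For $\theta\in R_t$ and $m\in M(\theta)$, Lemma~\ref{lem:feasible} gives
\[
w_t=\max\W_{R_t}\ge\vl(\pi_{P(m)\cap R_t})\ge\min_{\F(m)}\vl.
\]
Hence $w_t\ge\underline u(\theta)$, the partition is greedy, and (F3) applies.

\emph{(ii) implies (iii).} This is immediate.

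\emph{(iii) implies (i).} We do not use M-CT here. Suppose that M-PA fails at $A,B,\theta,\beta$, and put $J:=A\cup B$. Then
\begin{equation}\label{eq:fail}
\text{every preimage $E$ with $\theta\in E\subseteq J$ omits $\beta$ and meets $B$.}
\end{equation}
In particular, $\theta\notin B$, and taking $E=A$ shows that $Q:=B\sm\{\beta\}$ is non-empty. Let $O:=J\sm(B\cup\{\theta\})$. For a pool $x$, write $z_\tau:=x(\tau)/\mu^0(\tau)$ and define
\[
\ell(x):=\frac{z_\theta}{2}-\frac1{2n}\sum_{\tau\in O}z_\tau-\sum_{q\in Q}(z_q-z_\beta),
\qquad
h(x):=z_\theta+\min_{q\in Q}(z_q-z_\beta).
\]
Let $g:=\min\{\ell,h\}$, and let $g_-$ and $g_+$ be its minimum and maximum on $\Delta\Theta$. Since $g(\mu^0_B)=0$, we have $g_-\le0$. Choose $K$ with $K\min_\tau\mu^0(\tau)>g_+-g_-$, and set
\[
v(\mu):=g(\mu)-K\mu(\Theta\sm J).
\]
This payoff is concave and piecewise linear. On pools supported in $J$, it has the same sign as $g$. It has three further properties.
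\begin{enumerate}
\item[(a)] In any restricted game, a coalition whose type set $C$ is not contained in $J$ pays less than $g_-$. Its posteriors average to $\mu^0_C$, so one of them puts mass at least $\min_\tau\mu^0(\tau)$ outside $J$.
\item[(b)] If $\theta\in D\subseteq J\sm B$ and $\pi_D$ is a sum of pools, then $v>0$ at one of them. Indeed, $\ell(\pi_D)\ge\frac12-\frac{|O|}{2n}>0$, so some pool has $\ell>0$, and that pool has $h=z_\theta>0$.
\item[(c)] A pool supported in $J\sm\{\theta\}$ with $v\ge0$ is a multiple of $\pi_B$. Indeed, $h\ge0$ gives $z_q\ge z_\beta$ on $Q$, and then $\ell\ge0$ forces $z_q=z_\beta$ on $Q$ and $z_\tau=0$ on $O$.
\end{enumerate}

Consider a coalition of $G$ with type set $C$ and payoff $w\ge0$. We claim that $C=B$ and $w=0$. By (a), $C\subseteq J$, so \eqref{eq:fail} applies to every message that $\theta$ sends in this coalition. If $\beta\notin C$, then (c) shows that every pool puts positive mass on $\theta$. By \eqref{eq:fail}, $C$ then meets $Q$, so $\ell(\pi_C)\le\frac12-1<0$. This is impossible because every pool has $\ell\ge0$. Thus $\beta\in C$. By \eqref{eq:fail} and (c), the pools that contain $\beta$ are multiples of $\pi_B$. They therefore sum to $\pi_B$, and $w=0$. Any other pools would sum to $\pi_{C\sm B}$ and would contain $\theta$ by (c). One of them would have $v>0$ by (b), so there are none. This proves the claim.

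Pooling on $B$ pays $0$, so a greedy partition must have $C_1=B$ and $w_1=0$. Let $C_t$ be the later cell that contains $\theta$. By (a) and (b), either $w_t<g_-$ or $w_t>0$. But $\theta$ can send a message with preimage $A\subseteq J$, so $\underline u(\theta)\ge g_-$, and greediness requires $g_-\le w_t\le0$. Hence no greedy partition exists.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
Suppose that every $M(\tau)$ is a chain. If $P(a)$ meets $P(b)$, then $a$ and $b$ are comparable, so the two preimages are nested by transitivity. Theorem~\ref{thm:oc} applies.

Conversely, let $a,b\in M(\tau)$ be incomparable. Take $A=P(a)$, $B=P(b)$, $\theta=a$, and $\beta=b$. Suppose that $a\in P(c)\subseteq A\cup B$. Then $c\preceq a$, and $c\in A\cup B$ by reflexivity. If $c\in B$, then $b\preceq c\preceq a$, which is false. So $a\preceq c$, and therefore $P(c)=A$. This set omits $b$ and meets $B$ at $\tau$. Thus M-PA fails, and the last statement of Theorem~\ref{thm:pa} applies.
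\end{proof}

\section{Proofs for Section~\ref{sec:np}}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
An instance of \textsc{exact cover by 3-sets} is a set of $3k_0$ elements and a family of three-element subsets, called triples. Deciding whether $k_0$ of the triples partition the set is NP-complete \citep{GJ}. We may assume that $k_0\ge1$ and that every element lies in a triple. Take three disjoint copies of the instance. This gives a set $U$ of $3k$ elements, where $k=3k_0$, and a family $\mathcal S$ of triples. In a yes-instance, $k$ triples partition $U$. In a no-instance, each copy needs at least $k_0+1$ triples to be covered, so no $k+2$ triples cover $U$.

\emph{The message mapping.} Let $\Theta:=U\cup\{a,b,c,d\}$, $H:=U\cup\{a\}$, and $Z:=H\cup\{b\}$. We name messages by their preimages. There are:
\begin{itemize}
\item one \emph{small} message for each non-empty subset of $\{a\}$, of $\{b,c\}$, or of a triple;
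\item one message $\{a,d\}$ and one message $Z$;
\item $k+1$ messages $Z\cup\{d\}$.
\end{itemize}
The construction takes polynomial time. To check M-PA, let $\theta\in A$ and $\beta\in B$. If $\theta\in B$, take $E=B$. If $\theta\notin B$ and $\theta\ne d$, take $E=\{\theta\}$. If $\theta=d\notin B$, then $\{a,d\}\subseteq A$. In that case, take $E=\{a,d\}$ if $a\notin B$. Otherwise $B$ is $\{a\}$ or $Z$, and we take $E=B\cup\{d\}$.

Both claims of the theorem follow once we show that this mapping guarantees existence exactly in the yes-instances.

\emph{Yes-instances.} Fix any prior and payoff, and let the triples $S_1,\dots,S_k$ partition $U$. We apply Lemma~\ref{lem:safe} with the base $\A$ that consists of the small sets and $\{a,d\}$. Let $R$ be $w$-safe with $w\in\W_R$, and choose a coalition with payoff $w$ whose type set $C$ is maximal.

For $A\in\A$, a non-empty set $A\cap(R\sm C)$ is either $\{d\}$ or a member of $\A$ contained in $R$. If $a\notin R$ and $d\in R$, safety of $R$ already gives $\vl(\pi_d)\le w$. So $R\sm C$ is $w$-safe unless
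\[
a\in C,\qquad d\in R\sm C,\qquad \vl(\pi_d)>w.
\]
Suppose that these three conditions hold. The coalition then uses no message available to $d$. We \emph{mark} some of its pools and call their sum $x$.
\begin{itemize}
\item If the coalition does not use $Z$, mark the pool of message $\{a\}$. Then $x=\pi_a$, so $x+\pi_d=\pi_{\{a,d\}}$.
\item If it uses $Z$, then $Z\cap R\subseteq C$. Mark the pools of all messages whose preimages lie in $Z$. Then, for some $\lambda\in[0,1]$, with $\lambda=0$ if $b\notin R$,
\[
x+\pi_d=\pi_{\{a,d\}}+\lambda\pi_b+\sum_{i=1}^k\pi_{S_i\cap R}.
\]
\end{itemize}
In each case, every nonzero term in the expression for $x+\pi_d$ has $\vl\le w$, because $R$ is $w$-safe. Assign $\pi_{\{a,d\}}$ to message $\{a,d\}$ and the other nonzero terms to distinct messages $Z\cup\{d\}$. The traces of the messages so used lie in $C\cup\{d\}$. By Lemma~\ref{lem:ivt}, we can add a nonnegative multiple of $\pi_d$ to each term so that it admits payoff $w$. The resulting pools sum to $x+\gamma\pi_d$ for some $\gamma\ge1$.

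Multiply these pools by $1/\gamma$ and the marked pools by $1-1/\gamma$, dropping the latter if $\gamma=1$. Keep the unmarked pools. The result is a coalition with payoff $w$ and type set $C\cup\{d\}$, which contradicts maximality. Hence Lemma~\ref{lem:safe} applies.

\emph{No-instances.} Take the uniform prior, let $\|\cdot\|$ be the maximum norm, and define
\begin{align*}
f(x)&:=(3k+2)\min_{S\in\mathcal S}x(U\sm S)+x(d)-2x(a)-x(U),\\
v(\mu)&:=\max\Bigl\{\min\bigl\{f(\mu),\|\mu-\mu^0_H\|\bigr\}-2n\,\mu(\{b,c\}),\ -\|\mu-\mu^0_{\{b,c\}}\|\Bigr\}.
\end{align*}
The payoff $v$ is continuous, and $nf(\pi_H)=(3k+2)(3k-4)>0$. Therefore:
\begin{enumerate}
\item[(a)] if $\mu(\{b,c\})\ge1/n$, then $v(\mu)\le0$, with equality exactly at $\mu^0_{\{b,c\}}$;
\item[(b)] if $\mu(\{b,c\})=0$, then $v(\mu)<0$ exactly when $f(\mu)<0$, and $v(\mu)=0$ exactly when $f(\mu)=0$ or $\mu=\mu^0_H$.
\end{enumerate}
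Every pool on a small message other than $\{b,c\}$ thus has a negative payoff, and so does $\pi_{\{a,d\}}$. Also $v(\pi_d)=1$.

Consider a coalition of $G$ with a nonnegative payoff. By the preceding observation, it uses a message available to $b$, so it includes $b$. One of its posteriors puts mass at least $1/n$ on $b$. By (a), that posterior is $\mu^0_{\{b,c\}}$, and the payoff is $0$. Type $c$ is then in the coalition and sends only $\{b,c\}$, so the pool of that message is $\pi_{\{b,c\}}$. The other pools, if any, form a coalition of $G|_{H\cup\{d\}}$ with payoff $0$.

We claim that every coalition of $G|_{H\cup\{d\}}$ with payoff $0$ has type set $H$. It must use $Z$ or some message $Z\cup\{d\}$, so its type set is $H$ or $H\cup\{d\}$. Suppose the latter, and discard the pools that are multiples of $\pi_H$. By (b), the remaining pools all have $f=0$. They sum to $\pi_d+\alpha\pi_H$ for some $\alpha\in[0,1]$, and at most $k+2$ of them put mass on $U$. For each of those, choose a triple that attains the minimum in $f$. Some element of $U$ lies in none of the chosen triples, so the minima sum to at least $\alpha/n$. Summing $f$ over the remaining pools gives
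\[
0\ \ge\ \frac{(3k+2)\alpha+1-2\alpha-3k\alpha}{n}=\frac1n,
\]
a contradiction.

Pooling on $\{b,c\}$ pays $0$. A greedy partition must therefore have $w_1=0$, with $C_1=\{b,c\}$ or $C_1=\{b,c\}\cup H$. In the first case, pooling on $Z$ pays $0$ at the second step, so $w_2=0$ and $C_2=H$. In both cases $d$ is left alone, and his only coalition payoff is $1>0$. Hence no greedy partition exists.
\end{proof}

\section{Proofs for Section~\ref{sec:btw}}

\begin{proof}[Proof of Proposition~\ref{prop:btw}]
GT's Theorem~2 states that a coalition-proof PBE exists whenever the payoff is single-valued, quasiconcave, and quasiconvex. Composition with an affine map preserves these properties, which gives sufficiency.

Suppose that betweenness fails. Then there are $q,q'\in\Delta\Omega$ and $t_0\in(0,1)$ such that, for $\varphi(t):=v((1-t)q+tq')$, the value $\varphi(t_0)$ is strictly above both $\varphi(0)$ and $\varphi(1)$ or strictly below both. We place the beliefs of types $1,2,3$ on this segment.
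\begin{itemize}
\item In the first case, choose $w$ with $\max\{\varphi(0),\varphi(1)\}<w<\varphi(t_0)$, and let $r$ be the largest $t$ with $\varphi(t)=w$. Place the types at $0,1,t_0$, with prior weights proportional to $1-r,\ r,\ \varepsilon$ for a small $\varepsilon>0$.
\item In the second case, choose $w$ with $\varphi(t_0)<w<\min\{\varphi(0),\varphi(1)\}$, and let $r$ be the smallest $t>t_0$ with $\varphi(t)=w$. Place the types at $1,t_0,0$, with prior weights proportional to $1,\ (1-r)/(r-t_0),\ (1-t_0)/t_0$.
\end{itemize}
In both cases the pool $\pi_1+\pi_2$ is located at $r$ and pays $w$. For $\alpha\in[0,1)$, the pool $\alpha\pi_1+\pi_2$ is located in $(r,1]$ in the first case and in $[t_0,r)$ in the second, so it pays less than $w$. The pool $\pi_1+\pi_3$ is located near $0$ in the first case and at $t_0$ in the second, so it also pays less than $w$. The pool $\pi_3$ pays more than $w$.

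Let the messages be $\{1,2\}$ and $\{1,3\}$. A coalition that pays at least $w$ cannot use only the second message. Its pool on the first contains all of type $2$, so it contains all of type $1$ and pays exactly $w$. The second message is then unused, since it would pay more than $w$. A greedy partition must therefore begin with $C_1=\{1,2\}$ and $w_1=w$. The only coalition payoff of the remaining type exceeds $w$, so no greedy partition exists.
\end{proof}

\end{document}
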